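\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Zeros and poles of Macdonald Littlewood--Richardson coefficients]
{Zeros and poles of Macdonald Littlewood--Richardson coefficients with Kostka number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Matveev--Wei product formula for the Macdonald Littlewood--Richardson coefficient $c^{\nu}_{\lambda\mu}(q,t)$ in the case $K_{\mu,\nu-\lambda}=1$. After a normalization, the coefficient is a rational function of degree zero in the $q^{\lambda_i}$. We bound its poles, obtain equally many zeros with the help of $P_\lambda P_\mu=P_\mu P_\lambda$, and find the remaining constant from a limit. The argument uses no induction and no decomposition of the tableau into blocks.
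\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preliminaries}

\subsubsection{Macdonald polynomials}
Fix $n$, and put $[n]=\{1,\dots,n\}$ and $\FF=\mathbb{C}(q,t)$. The partitions $\lambda,\mu,\nu,\rho$ below have at most $n$ parts and are regarded as vectors in $\ZZ^n$. The Macdonald polynomials $P_\lambda(x_1,\dots,x_n;q,t)$ of \cite[VI]{Mac95} define coefficients by
\[
P_\lambda P_\mu=\sum_\nu c^{\nu}_{\lambda\mu}(q,t)P_\nu .
\]
These agree with the structure constants in infinitely many variables. We have $P_\mu=\sum_T\psi_T(q,t)x^T$, summed over semistandard tableaux of shape $\mu$ \cite[VI.7]{Mac95}. The Kostka number $K_{\mu\chi}$ counts those of weight $\chi$. Let $e_{\mu'}=e_{\mu'_1}e_{\mu'_2}\cdots$, where $\mu'$ is the conjugate partition. Both $P_\mu$ and $e_{\mu'}$ equal the monomial symmetric polynomial $m_\mu$ plus terms lower in dominance order, so
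\begin{equation}\label{eq:expansion}
P_\mu=\sum_{\rho\unlhd\mu}d_\rho\, e_{\rho'},\qquad d_\rho\in\FF .
\end{equation}

\subsubsection{The Pieri formula}
Write $\eps_1,\dots,\eps_n$ for the standard basis of $\ZZ^n$, and $\eps_I=\sum_{i\in I}\eps_i$ for $I\subset[n]$. In variables $X=(X_1,\dots,X_n)$, set
\[
\Psi_I(X)=\prod_{\substack{j<k\\ j\notin I,\ k\in I}}
\frac{X_k-q^{-1}tX_j}{X_k-X_j}\cdot\frac{X_k-t^{-1}X_j}{X_k-q^{-1}X_j}.
\]
For $\kappa\in\ZZ^n$, let $X(\kappa)$ be the point with coordinates $X_i=q^{\kappa_i}t^{1-i}$.

\begin{proposition}[{\cite[VI.6]{Mac95}}]\label{prop:pieri}
We have $P_\lambda e_r=\sum_I\Psi_I(X(\lambda))P_{\lambda+\eps_I}$, where $I$ runs over the $r$-element subsets of $[n]$ for which $\lambda+\eps_I$ is a partition.
\end{proposition}

\subsubsection{Fillings}
A \emph{filling} of shape $\mu$ is a sequence $(I_1,\dots,I_{\mu_1})$ of subsets of $[n]$, called its \emph{columns}, with $|I_m|=\mu'_m$. Its \emph{weight} is $\sum_m\eps_{I_m}$. Thus semistandard tableaux are fillings, and the coefficient of $x^\eta$ in $e_{\mu'}$ counts the fillings of shape $\mu$ and weight $\eta$. Let $\Omega_\mu$ be the set of weights of fillings of shape $\mu$. We use two classical theorems.

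The \emph{Gale--Ryser theorem} \cite{G57,R57} says that a vector $\eta\in\ZZ_{\ge0}^n$ with $|\eta|=|\mu|$ lies in $\Omega_\mu$ if and only if
\begin{equation}\label{eq:GR}
\sum_{r\in R}\eta_r\le\mu_1+\dots+\mu_{|R|}\qquad\text{for all }R\subset[n].
\end{equation}
In particular, $\Omega_\rho\subset\Omega_\mu$ when $\rho\unlhd\mu$.

Next, let $\Delta_I$ be the minor of an $n\times n$ matrix of indeterminates taken in rows $1,\dots,|I|$ and columns $I$. Attach the product $\prod_m\Delta_{I_m}$ to a filling $(I_m)$. The \emph{straightening law} \cite[\S8.1]{F97} says that this product is a linear combination of the products attached to semistandard tableaux of the same shape and weight.

\subsubsection{Stanley's conjecture and earlier work}
Stanley \cite[Conjecture 8.5]{St89} predicted that a structure constant of Jack polynomials factors into hook lengths whenever the ordinary Littlewood--Richardson coefficient is $1$. Naqvi \cite{N16} treated partitions with at most three parts, for Macdonald polynomials as well. Matveev and Wei \cite{MW23} found and proved an explicit product when $K_{\mu,\nu-\lambda}=1$; this is Theorem \ref{thm:main} below. Their proof first describes the relevant tableaux by an induction with seven cases. It then computes the coefficient for three kinds of rectangular blocks, and assembles the blocks by a second induction.

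Safonkin \cite{Sa26} has recently announced a product formula for all triples with ordinary coefficient $1$. His note also records that Mickler \cite{Mi26} reports a Lean proof of the conjecture and its Macdonald analogue; we have not examined that formalization. Our aim is a direct proof of the explicit formula of \cite{MW23}, and we use no result from these works.

\subsection{Results}

\subsubsection{Unique semistandard tableaux}
Fix $\mu$. Call $\chi\in\Omega_\mu$ \emph{rigid} if all fillings of shape $\mu$ and weight $\chi$ have the same multiset of columns. We then speak of the \emph{columns of $\chi$}, and for $i\ne j$ we let $N_{ij}$ be the number of them that contain $i$ and omit $j$. Note that
\begin{equation}\label{eq:N}
N_{ij}-N_{ji}=\chi_i-\chi_j .
\end{equation}

\begin{proposition}\label{prop:rigid}
If $K_{\mu\chi}=1$, then $\chi$ is rigid. Every rigid $\chi$ has the following properties.
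\begin{itemize}
\item[(a)] If $I,J$ are columns of $\chi$, $i\in I\setminus J$ and $j\in J\setminus I$, then $J=(I\setminus\{i\})\cup\{j\}$.
\item[(b)] If $i\neq j$, $r\ge1$ and $\chi-r\eps_i+r\eps_j\in\Omega_\mu$, then $r\le N_{ij}$.
\end{itemize}
\end{proposition}

Part (a) recovers one direction of \cite[Proposition 1.3]{MW23}. The proof is in Section \ref{sec:tableaux}.

\subsubsection{The coefficient as a rational function}
For $\eta\in\ZZ^n$ put $q^\eta X=(q^{\eta_1}X_1,\dots,q^{\eta_n}X_n)$ and $\tau^\eta f(X)=f(q^\eta X)$. Macdonald's operators are
\[
D_r=\sum_{|I|=r}A_I(X)\,\tau^{\eps_I},\qquad
A_I(X)=t^{\binom{|I|}{2}}\prod_{i\in I,\ j\notin I}\frac{tX_i-X_j}{X_i-X_j}.
\]
They commute with permutations of the variables and preserve symmetric polynomials \cite[VI.3]{Mac95}. Replacing $e_r$ by $D_r$ in \eqref{eq:expansion} gives an operator
\begin{equation}\label{eq:D}
\mathcal D=\sum_{\rho\unlhd\mu}d_\rho\,D_{\rho'_1}D_{\rho'_2}\cdots=\sum_{\eta\in\ZZ^n}C_\eta(X)\,\tau^\eta ,
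\end{equation}
whose coefficients $C_\eta$ are rational and homogeneous of degree $0$. For $m\in\ZZ$, define $(z;q)_m$ by $(z;q)_1=1-z$ and $(z;q)_{l+m}=(z;q)_l\,(q^lz;q)_m$. Put
\[
G_\eta(X)=\prod_{j<k}t^{-\eta_k}\,\frac{(X_j/X_k;q)_{\eta_j-\eta_k}}{(tX_j/X_k;q)_{\eta_j-\eta_k}} .
\]

\begin{proposition}\label{prop:rational}
We have $C_\eta=0$ unless $\eta\in\Omega_\mu$. For every partition $\lambda$, the functions $C_\eta$ and $G_\eta$ are defined at $X(\lambda)$, the latter is nonzero there, and
\[
(G_\eta C_\eta)(X(\lambda))=
\begin{cases}
c^{\lambda+\eta}_{\lambda\mu}(q,t)&\text{if $\lambda+\eta$ is a partition,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{proposition}

This is a restatement of the Pieri formula, checked in Section \ref{sub:pieri}.

\subsubsection{Factorization formula}
Let $T$ be a tableau with columns $I_1,I_2,\dots$. A triple $(j,k,m)$ is \emph{admissible} when $1\le j<k\le n$, $j\notin I_m$ and $k\in I_m$. For such a triple put
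\[
a=\#\{l<m: j\notin I_l,\ k\in I_l\},\qquad b=\#\{l<m: j\in I_l,\ k\notin I_l\}.
\]

\begin{theorem}[{Matveev--Wei \cite[Theorem 1.4]{MW23}}]\label{thm:main}
Let $\lambda,\mu,\nu$ be partitions such that $\chi=\nu-\lambda$ satisfies $K_{\mu\chi}=1$, and let $T$ be the semistandard tableau of shape $\mu$ and weight $\chi$. Then, with $X_i=q^{\lambda_i}t^{1-i}$,
\begin{equation}\label{eq:main}
c^{\nu}_{\lambda\mu}(q,t)=\psi_T(q,t)\prod_{(j,k,m)\ \mathrm{admissible}}
\frac{X_k-q^{b-a-1}tX_j}{X_k-q^{b-a}X_j}\cdot\frac{X_k-q^{-a}t^{-1}X_j}{X_k-q^{-a-1}X_j}.
\end{equation}
\end{theorem}

In \cite[Proposition 1.5]{MW23} this product is afterwards rearranged into hook lengths. That is a separate step, which we do not revisit.

\subsubsection{Example}
Take $n=3$, $\mu=(2,2)$ and $\chi=(1,1,2)$. The columns are $\{1,3\}$ and $\{2,3\}$, and \eqref{eq:main} gives
\[
\frac{(1+q)(1-t)}{1-qt}\cdot
\frac{(X_2-tX_1)(X_2-t^{-1}X_1)}{(X_2-qX_1)(X_2-q^{-1}X_1)}
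\prod_{j=1}^{2}\frac{(X_3-q^{-1}tX_j)(X_3-t^{-1}X_j)}{(X_3-X_j)(X_3-q^{-1}X_j)}.
\]
The factor $X_2-t^{-1}X_1$ asserts that the coefficient vanishes when $\lambda_1=\lambda_2$. Since $\mathcal D$ is symmetric, this is equivalent to vanishing for $\chi=(2,1,1)$ when $\lambda_2=\lambda_3$. In that situation $\nu-\mu=(\lambda_1,\lambda_2-1,\lambda_2+1)$ has two entries whose sum exceeds $\lambda_1+\lambda_2$. So $\nu-\mu\notin\Omega_\lambda$, and $P_\nu$ cannot occur in $P_\mu P_\lambda$.

\subsubsection{Proof outline}
For rigid $\chi$, we show that the denominator of $C_\chi$ divides an explicit product of $\sum_{i\ne j}N_{ij}$ linear forms (Lemma \ref{lem:poles}). Arguing as in the example, we then find the same number of linear factors in the numerator (Lemma \ref{lem:zeros}). As $C_\chi$ has degree $0$, this determines it up to a constant.

Several ingredients come from earlier work. Using \eqref{eq:expansion} to treat $c^\nu_{\lambda\mu}$ as a rational function of $X$ is the starting point of \cite{MW23}. The relation between Pieri coefficients and the operators $D_r$ is the Koornwinder--Macdonald duality \cite[VI.6]{Mac95}. That preserving polynomials restricts the poles of an operator is familiar from the residue construction of Hecke algebras \cite{GKV97,BEG00}. Knop and Sahi \cite{KS96} determine difference operators from forced zeros and degree bounds. The inequalities behind our zeros are, for Schur functions, the Lidskii--Wielandt inequalities; see \cite{F00}.

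\section{Unique semistandard tableaux}\label{sec:tableaux}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Let $K_{\mu\chi}=1$, with tableau $T$. By the straightening law, the product of minors attached to any filling of shape $\mu$ and weight $\chi$ is a nonzero scalar multiple of the one attached to $T$. The minors $\Delta_I$, $I\neq\varnothing$, are irreducible and pairwise non-proportional. By unique factorization, the filling has the same multiset of columns as $T$. So $\chi$ is rigid.

(a) Exchanging the entries $i$ and $j$ between $I$ and $J$ preserves the shape and the weight. By rigidity, the two new columns are again $I$ and $J$ in some order. The new column $(I\setminus\{i\})\cup\{j\}$ is not $I$, so it is $J$.

(b) Since $N_{ij}\ge\chi_i-\chi_j$ by \eqref{eq:N}, we may assume $r>\chi_i-\chi_j$. In a filling of weight $\chi-r\eps_i+r\eps_j$, the number of $j$'s exceeds the number of $i$'s by $\chi_j-\chi_i+2r>r$. So we can choose $r$ columns that contain $j$ and omit $i$. Changing $j$ to $i$ in them gives a filling of weight $\chi$ with at least $r$ columns that contain $i$ and omit $j$. Hence $r\le N_{ij}$.
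\end{proof}

\section{Proof of the factorization}\label{sec:factorization}

\subsection{Iterating the Pieri formula}\label{sub:pieri}

\begin{proof}[Proof of Proposition \ref{prop:rational}]
Multiplying out \eqref{eq:D} gives
\begin{equation}\label{eq:C}
C_\eta(X)=\sum_{\rho\unlhd\mu}d_\rho\sum_{(I_m)}\prod_m A_{I_m}\bigl(q^{\eps_{I_1}+\dots+\eps_{I_{m-1}}}X\bigr),
\end{equation}
where $(I_m)$ runs over the fillings of shape $\rho$ and weight $\eta$. As $\Omega_\rho\subset\Omega_\mu$, this is zero unless $\eta\in\Omega_\mu$.

We claim that $G_{\eps_I}A_I=\Psi_I$. Fix $j<k$, put $z=X_j/X_k$, and distribute $t^{\binom{|I|}2}$ among the pairs inside $I$. The pair $\{j,k\}$ contributes $1$ to $G_{\eps_I}A_I$ if it is disjoint from $I$, and $t^{-1}\cdot t$ if it lies in $I$. Otherwise it contributes
\[
\frac{1-z}{1-tz}\cdot\frac{1-tz}{1-z}\quad\text{if } j\in I,\qquad\qquad
\frac{1-q^{-1}tz}{t(1-q^{-1}z)}\cdot\frac{t-z}{1-z}\quad\text{if } k\in I.
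\]
This proves the claim. Since $G_{\eta+\zeta}(X)=G_\eta(X)G_\zeta(q^\eta X)$, we obtain from \eqref{eq:C}
\begin{equation}\label{eq:GC}
(G_\eta C_\eta)(X)=\sum_{\rho\unlhd\mu}d_\rho\sum_{(I_m)}\prod_m \Psi_{I_m}\bigl(q^{\eps_{I_1}+\dots+\eps_{I_{m-1}}}X\bigr).
\end{equation}

At any point $X(\kappa)$ we have $X_j/X_k=q^{\kappa_j-\kappa_k}t^{k-j}$. Hence $A_I$, $\Psi_I$ and $G_\eta$ are defined there, and $G_\eta$ is nonzero. If $\kappa$ is a partition and $\kappa+\eps_I$ is not, then $\kappa_j=\kappa_{j+1}$ for some $j\notin I$ with $j+1\in I$, and the factor $X_{j+1}-t^{-1}X_j$ makes $\Psi_I(X(\kappa))$ vanish. So at $X=X(\lambda)$ a term of \eqref{eq:GC} survives only if every $\lambda+\eps_{I_1}+\dots+\eps_{I_m}$ is a partition. By \eqref{eq:expansion} and Proposition \ref{prop:pieri}, these terms add up to the coefficient of $P_{\lambda+\eta}$ in $P_\lambda P_\mu$. There are no such terms if $\lambda+\eta$ is not a partition.
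\end{proof}

In particular, $c^\nu_{\lambda\mu}(q,t)\ne0$ implies $\nu-\lambda\in\Omega_\mu$. Since $P_\lambda P_\mu=P_\mu P_\lambda$, it also implies $\nu-\mu\in\Omega_\lambda$. By \eqref{eq:GR},
\begin{equation}\label{eq:lidskii}
c^\nu_{\lambda\mu}(q,t)\ne0\quad\Longrightarrow\quad
\sum_{r\in R}(\nu_r-\mu_r)\le\lambda_1+\dots+\lambda_{|R|}\quad\text{for all }R\subset[n].
\end{equation}

\subsection{Poles}
From now on $\chi$ is rigid. Put
\[
F(X)=C_\chi(X)\prod_{i\ne j}\prod_{r=1}^{N_{ij}}\bigl(X_j-q^{\chi_i-\chi_j-r}X_i\bigr),
\]
where the outer product is over ordered pairs.

\begin{lemma}\label{lem:poles}
$F$ is a polynomial.
\end{lemma}

\begin{proof}
Let $h_\eta=\sum_iq^{\eta_i}X_i$. Since $\mathcal D$ preserves symmetric polynomials,
\[
\mathcal D\bigl((X_1+\dots+X_n)^l\bigr)=\sum_{\eta\in\Omega_\mu}C_\eta h_\eta^l
\]
is a polynomial for every $l\ge0$. Therefore $\sum_\eta C_\eta\, f(h_\eta)$ is a polynomial for every $f(y)\in\FF[X][y]$. Taking $f(y)=\prod_{\eta\ne\chi}(y-h_\eta)$, we see that the reduced denominator of $C_\chi$ divides
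\[
\prod_{\eta\in\Omega_\mu\setminus\{\chi\}}(h_\chi-h_\eta).
\]
By \eqref{eq:C}, this denominator is a product of linear forms in two variables each. The form $h_\chi-h_\eta$ involves $X_i$ exactly when $\eta_i\ne\chi_i$. So we may discard all factors except those with $\eta=\chi-r\eps_i+r\eps_j$, where $i\neq j$ and $r\ge1$. For these, $r\le N_{ij}$ by Proposition \ref{prop:rigid}(b), and
\[
h_\chi-h_\eta=q^{\chi_j}(1-q^r)\bigl(X_j-q^{\chi_i-\chi_j-r}X_i\bigr).\qedhere
\]
\end{proof}

\subsection{Zeros}

\begin{lemma}\label{lem:zeros}
For $i\neq j$ and $0\le s<N_{ij}$, the polynomial $F$ is divisible by $X_j-q^stX_i$.
\end{lemma}

\begin{proof}
Since $\mathcal D$ commutes with permutations, $C_{w\chi}(wX)=C_\chi(X)$ for $w\in S_n$. Rigidity and the numbers $N_{ij}$ are also compatible with permutations. We may therefore relabel $[n]$ as we like, and we will arrange that $j=p$ and $i=p+1$ for a suitable $p$.

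It then suffices to show that $C_\chi(X(\lambda))=0$ for every partition $\lambda$ with $\lambda_p-\lambda_{p+1}=s$. Indeed, these points are Zariski dense in the hyperplane $X_p=q^stX_{p+1}$, because in the coordinates $X_n$ and $X_r/X_{r+1}$ $(r\ne p)$ they form a product of infinite sets. Put $\nu=\lambda+\chi$. By Proposition \ref{prop:rational}, we must show that $\nu$ is not a partition or that $c^\nu_{\lambda\mu}(q,t)=0$.

Suppose first that $N_{ji}=0$, and take $p=1$. By \eqref{eq:N}, $\nu_p-\nu_{p+1}=s-N_{ij}<0$, so $\nu$ is not a partition.

Now suppose that some column $J$ contains $j$ and omits $i$. By Proposition \ref{prop:rigid}(a), the $N_{ij}$ columns that contain $i$ and omit $j$ all equal $R=(J\setminus\{j\})\cup\{i\}$. Let $p=|R|$, and relabel so that
\[
R=\{1,\dots,p-1,p+1\},\qquad j=p,\qquad i=p+1 .
\]
By Proposition \ref{prop:rigid}(a) again, a column shorter than $R$ is contained in $R$, a longer one contains $R$, and a column $I\ne R$ of size $p$ has $|I\cap R|=p-1$. Hence every column $I$ satisfies
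\[
|I\cap R|=\bigl|\{1,\dots,|I|\}\cap R\bigr|+
\begin{cases}1&\text{if }I=R,\\0&\text{otherwise.}\end{cases}
\]
Summing over the columns gives $\sum_{r\in R}\chi_r=\sum_{r\in R}\mu_r+N_{ij}$. Consequently
\[
\sum_{r\in R}(\nu_r-\mu_r)=\sum_{r\in R}\lambda_r+N_{ij}
=\lambda_1+\dots+\lambda_p-s+N_{ij}>\lambda_1+\dots+\lambda_p .
\]
If $\nu$ is a partition, \eqref{eq:lidskii} now gives $c^\nu_{\lambda\mu}(q,t)=0$.
\end{proof}

\subsection{The product}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:rigid}, $\chi$ is rigid, and its columns are those of $T$. Write $\doteq$ for equality up to a factor in $\FF$ on the right-hand side. The polynomial $F$ is homogeneous of degree $\sum_{i\ne j}N_{ij}$, and Lemma \ref{lem:zeros} supplies that many pairwise non-proportional linear factors. Hence
\begin{equation}\label{eq:symmetric}
C_\chi(X)\doteq\prod_{i\ne j}\prod_{s=0}^{N_{ij}-1}\frac{X_j-q^stX_i}{X_j-q^{\chi_i-\chi_j-s-1}X_i}.
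\end{equation}

It remains to match this with \eqref{eq:main}. Fix $j<k$, and put $z=X_j/X_k$, $\alpha=N_{kj}$ and $\beta=N_{jk}$, so that $\chi_j-\chi_k=\beta-\alpha$. The factor of $G_\chi$ indexed by $j<k$ and the factors of \eqref{eq:symmetric} indexed by $(j,k)$ and $(k,j)$ are, up to constants,
\[
\frac{(z;q)_{\beta-\alpha}}{(tz;q)_{\beta-\alpha}},\qquad
\frac{(tz;q)_\beta}{(q^{-\alpha}z;q)_\beta},\qquad
\prod_{s=0}^{\alpha-1}\frac{1-q^{-s}t^{-1}z}{1-q^{\beta-s}z}.
\]
The first two multiply to $(q^{\beta-\alpha}tz;q)_\alpha/(q^{-\alpha}z;q)_\alpha$. So the product of all three is
\begin{equation}\label{eq:pair}
\prod_{s=0}^{\alpha-1}\frac{1-q^{\beta-s-1}tz}{1-q^{\beta-s}z}\cdot\frac{1-q^{-s}t^{-1}z}{1-q^{-s-1}z}.
\end{equation}

As $m$ runs over the values for which $(j,k,m)$ is admissible, $a$ runs through $0,1,\dots,\alpha-1$. Moreover $b=\beta$ for each such $m$. Indeed, if $I_l$ contains $j$ and omits $k$, then $I_m$ is obtained from $I_l$ by changing $j$ to $k$, by Proposition \ref{prop:rigid}(a). These columns have equal height and $I_m$ has the larger sum of entries, so $l<m$ because the rows of $T$ weakly increase. Thus \eqref{eq:pair} is the contribution of the pair $j<k$ to the product in \eqref{eq:main}. Denoting that product by $\Pi(X)$, we have shown that
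\[
G_\chi C_\chi=\gamma\,\Pi\qquad\text{for some }\gamma\in\FF .
\]

To find $\gamma$, substitute $X_i=u^{-i}$ and set $u=0$, so that $X_j/X_k=0$ for all $j<k$. Then $\Pi$ becomes $1$, and so does every factor $\Psi_{I_m}$ in \eqref{eq:GC}. Therefore
\[
\gamma=\sum_{\rho\unlhd\mu}d_\rho\,\#\{\text{fillings of shape $\rho$ and weight $\chi$}\}
=[x^\chi]\sum_{\rho\unlhd\mu}d_\rho\,e_{\rho'}=[x^\chi]P_\mu=\psi_T(q,t).
\]
Evaluating at $X(\lambda)$ and using Proposition \ref{prop:rational} gives \eqref{eq:main}.
\end{proof}

\end{document}
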